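\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newenvironment{proof}{\noindent{\sc proof --- }}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{Dominated tree decompositions of even-hole-free and
(theta,~prism)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In [Coarse balanced separators and tree-decompositions,
  arXiv:2505.06550], Chudnovsky and Hickingbotham turned dominated
  balanced separators in $K_{t,t}$-free graphs into tree decompositions
  whose bags are covered by boundedly many balls of radius~2, and they
  conjectured that radius~1 is enough. We settle this for even-hole-free
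  graphs, and more generally for graphs with no induced theta and no
  induced prism. Every such graph has a tree decomposition in which each
  bag is dominated by at most 98 of its own vertices. No bound on the
  degree or on the clique number is assumed.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is {\em $(k,r)$-centred} if it is
contained in the union of at most $k$ balls of $G$ of radius $r$. A set
$B$ is {\em $k$-dominated} if there is a set $X\subseteq B$ of size at
most $k$ such that every vertex of $B\sm X$ has a neighbor in $X$. So a
$k$-dominated set is $(k,1)$-centred, with the centres inside the set. A
tree decomposition is $(k,r)$-centred, or $k$-dominated, if all its bags
are. Given nonnegative weights on $V(G)$, a set $B$ is a {\em balanced
separator} if no component of $G\sm B$ has more than half of the total
weight.

Gartland and Lokshtanov (see~\cite{gartland}) conjectured that graphs
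excluding a fixed planar induced minor have $(k,1)$-centred balanced
separators for some constant $k$. Small balanced separators for all
weights give a tree decomposition with small bags~\cite{rs}, and
Abrishami et al.~\cite{coarse} asked for an analogue with balls in place
of vertices. Chudnovsky and Hickingbotham~\cite{ch} proved the following
statement with $(k',2)$ in place of $(k',1)$, and conjectured that the
increase in radius can be avoided.

\begin{conjecture}[Chudnovsky and Hickingbotham~\cite{ch}]\label{conj}
  Let $\mathcal G$ be a hereditary class of $K_{t,t}$-free graphs that
  have a $(k,1)$-centred balanced separator for every choice of weights.
  Then for some $k'$, every graph in $\mathcal G$ has a $(k',1)$-centred
  tree decomposition.
\end{conjecture}

The corresponding strengthening of the conjecture of Gartland and
Lokshtanov, with bags in place of separators, is discussed
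in~\cite{wheel}.

A main example is the class of {\em even-hole-free} graphs, those with no
chordless cycle of even length. Chudnovsky, Gartland, Hajebi, Lokshtanov
and Spirkl proved that these graphs have $(k,1)$-centred balanced
separators~\cite{xv}, so they have $(k',2)$-centred tree decompositions
by~\cite{ch}. The same authors found tree decompositions of $n$-vertex
even-hole-free graphs whose bags have stability number
$O(\log^{10}n)$, and hence are $O(\log^{10}n)$-dominated~\cite{iv}. The
stability number cannot be made constant, because even-hole-free graphs
with no $K_4$ have unbounded treewidth~\cite{layered}. Balanced
separators that are $(k,1)$-centred are also known for graphs with no
three-path configuration~\cite{ii} and for graphs excluding a wheel as an
induced minor~\cite{wheel}.

A {\em theta} is made of two nonadjacent vertices and three internally
disjoint paths between them. A {\em prism} is made of two disjoint
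triangles and three disjoint paths between them. In both cases there are
no further edges. Two of the three paths have the same parity, so
even-hole-free graphs are (theta, prism)-free. So are graphs with no
three-path configuration.

We prove that every (theta, prism)-free graph has a 98-dominated tree
decomposition (see Theorem~\ref{main}). Thus the conclusion of
Conjecture~\ref{conj} holds for every class of such graphs, and in
particular for even-hole-free graphs (see Corollary~\ref{ehf}). We do not
settle the conjecture for other classes. Neither excluded configuration
can be dropped from the theorem: subdivided walls are prism-free, their
line graphs are theta-free, and both families have bounded degree and
unbounded treewidth. The constant 98 has not been optimized.

The method resembles the extreme decompositions of Aboulker,
Radovanovi\'c, Trotignon, Trunck and Vu\v{s}kovi\'c~\cite{linear}. A
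minimal side of a star cutset need not be simple. They overcome this by
minimizing over a larger family, the double star cutsets, for which
cutting a side again yields a smaller side of the same family. We need a
family with this closure property whose members are also dominated by
few vertices. The one that works consists of the star cutsets together
with the cutsets given by the neighborhood of a hole. In
Section~\ref{cutsets} we show that, however long the hole is, three
vertices dominate the attachments of each component. We then cut a side
along a shortest path that completes a new hole. What remains consists of
smaller sides, and these attach to the path almost without crossing.
Section~\ref{crossing} treats such patterns of attachments, and
Section~\ref{proof} applies this to a minimal side.

Growing an induced path into a component goes back to
Gy\'arf\'as~\cite{gyarfas}, and neighborhoods of holes are also used as
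separators in~\cite{wheel}. The analysis of attachments to a hole in
Lemma~\ref{links} is of a kind that is standard in the study of
even-hole-free graphs. No earlier decomposition or separator theorem is
needed.

\subsection*{Terminology}

Graphs are finite and simple. A graph is {\em $F$-free} if it has no
induced subgraph isomorphic to $F$. We identify an induced subgraph with
its vertex set. All {\em paths} are chordless, and $P^*$ denotes the
interior of a path $P$. A {\em hole} is a chordless cycle on at least
four vertices. For $X\subseteq V(G)$, $N(X)$ is the set of vertices
outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. A
subscript $H$ restricts these sets to $H$. Two sets are {\em
anticomplete} if they are disjoint and no edge joins them.

A {\em tree decomposition} of $G$ assigns a {\em bag}
$\beta(\tau)\subseteq V(G)$ to each node $\tau$ of a tree, so that every
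edge lies in a bag, and the nodes whose bags contain any given vertex
form a nonempty subtree. Every clique lies in a bag. Suppose that
$V(G)=V_1\cup V_2$, that $V_1\sm V_2$ is anticomplete to $V_2\sm V_1$,
and that each $G[V_i]$ has a tree decomposition with a bag containing
$V_1\cap V_2$. Joining these two nodes by an edge gives a tree
decomposition of $G$. We call this {\em gluing along $V_1\cap V_2$}.

\section{Cutsets around a hole}\label{cutsets}

In this section $G$ is a (theta, prism)-free graph. Let $H$ be a hole and
let $v\in N(H)$. With respect to $H$, the vertex $v$ is
\begin{itemize}
\item a {\em single} if it has exactly one neighbor in $H$;
\item a {\em cap} if it has exactly two neighbors in $H$ and they are
  adjacent;
\item {\em major} if it has two nonadjacent neighbors in $H$.
\end{itemize}
Exactly one of these holds. A major vertex has at least three neighbors
in $H$, since otherwise it forms a theta with $H$. It is a {\em clone} if
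$N_H(v)=N_H[p]$ for some $p\in H$, called its {\em centre}, and it is
{\em wide} otherwise. The neighbors of a wide vertex are therefore not
contained in three consecutive vertices of $H$. If $v$ is a clone with
centre $p$, then $(H\sm\{p\})\cup\{v\}$ is a hole.

A {\em link} is a path whose ends are distinct vertices of $N(H)$ and
whose interior, possibly empty, is anticomplete to $H$.

\begin{lemma}\label{links}
Let $s$ and $t$ be the ends of a link $Q$ of a hole $H$. Then the
following hold:
\begin{enumerate}[(i)]
\item If $s$ and $t$ are singles, then their neighbors in $H$ are equal
  or adjacent.
\item If $s$ and $t$ are caps, then they have a common neighbor in $H$.
\item If $s$ is a single with neighbor $p\in H$ and $t$ is major, then
  $t$ is adjacent to $p$.
\item If $s$ is a clone with centre $p$ and $t$ is major, then $t$ is
  adjacent to $s$ or to $p$.
\item If $s$ and $t$ are wide, then they are adjacent.
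\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails then $H\cup Q$ is a theta, and if (ii) fails then $H\cup Q$
is a prism.

Suppose that (iii) fails. Walk along $H$ from $p$ in each direction until
the first neighbor of $t$, and call these neighbors $u$ and $u'$. They
are distinct and nonadjacent because $t$ is major. The two walks, each
extended to $t$, form a theta with the path $\{p\}\cup Q$.

Suppose that (iv) fails. Then $t$ is major for the hole
$H'=(H\sm\{p\})\cup\{s\}$. The neighbor of $s$ in $Q$ is a single for
$H'$, and $Q\sm\{s\}$ is a link of $H'$. By (iii), $t$ is adjacent to
$s$, a contradiction.

Finally suppose that (v) fails, and put $A=N_H(s)$ and $B=N_H(t)$. Two
anticomplete paths of $H$ that both meet $A$ and $B$ would give, with
$Q$, a theta with ends $s$ and $t$. For a path $I$ of $H$, the set
$H\sm N_H[I]$ is empty or is a path anticomplete to $I$. Hence
\begin{equation}\label{touch}
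  \mbox{if $I$ meets both $A$ and $B$, then $N_H[I]$ contains $A$ or $B$.}
\end{equation}
As $s$ and $t$ are wide, (\ref{touch}) shows that $A\cap B=\emptyset$.
Since $|A|,|B|\geq 3$, we have $|H|\geq 6$. Let $I$ be a shortest path of
$H$ meeting both sets, with ends $a\in A$ and $b\in B$, and let $a'$ and
$b'$ be the neighbors of $a$ and $b$ in $H\sm I$. By (\ref{touch}) and
symmetry we may assume that $A=\{a',a,b'\}$. The edge $bb'$ meets both
sets, so $I$ is an edge too. Now $N_H[\{b,b'\}]$ consists of $a,b,b'$ and
one more vertex, which is not $a'$ since $|H|\geq 6$. So this set does
not contain $A$, and it contains at most two vertices of $B$. This
contradicts (\ref{touch}).
\end{proof}

We now describe the sides over which we will minimize. Each side comes
with a specified vertex or hole, and with a set of poles.

\vspace{2ex}

\noindent{\bf Star side}
\\
A {\em star side} is a nonempty connected set $Z$, together with a vertex
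$x\notin Z$ such that $N(Z)\subseteq N[x]$. Its only {\em pole} is $x$.

\vspace{2ex}

\noindent{\bf Hole side}
\\
A {\em hole side} is a component $Z$ of $G\sm N[H]$, together with the
hole $H$. Its {\em poles} are the vertices of $H$ that have four pairwise
nonadjacent neighbors in $N(Z)$.

\vspace{2ex}

A {\em side} is a star side or a hole side. Its {\em border}
$\partial Z$ consists of $N(Z)$ and the poles. The poles are included so
that the dominating vertices can be taken inside the bags.

\begin{lemma}\label{border}
Let $Z$ be a hole side with hole $H$, and let $S=N(Z)$. Then the
following hold:
\begin{enumerate}[(i)]
\item There is a path of $H$ in which every vertex of $S$ has a neighbor.
\item Every pole is adjacent to a single or a cap that belongs to $S$.
\item $S$ is $(3,1)$-centred and $\partial Z$ is $11$-dominated.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S\subseteq N(H)$. Any two vertices of $S$ are the ends of a
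link, namely an edge or a path with interior in $Z$. In this proof,
singles, caps and major vertices are understood to be in $S$.

Let $F$ be the set of neighbors in $H$ of the singles. By
Lemma~\ref{links}~(i), $F$ is a clique, so $|F|\leq 2$. Deleting any
vertex of $H\sm F$ from $H$ gives a path as in~(i).

Consider two nonadjacent clones. By Lemma~\ref{links}~(iv), their centres
are equal or adjacent. They are not equal, for otherwise the two
neighbors in $H$ of the common centre form a theta with a link between
the clones. As $H$ has no triangle, a stable set contains at most two
clones. By Lemma~\ref{links}~(v) it contains at most one wide vertex. So
no four major vertices are pairwise nonadjacent, which proves~(ii).

Define a set $X_0$ of size at most two as follows. If there is a single,
let $X_0=F$. If there is no single but there is a clone, let $X_0$
consist of one clone and its centre. Otherwise let $X_0$ consist of one
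wide vertex, or be empty if there is none. By
Lemma~\ref{links}~(iii)--(v), $N[X_0]$ contains all singles and all major
vertices.

By Lemma~\ref{links}~(ii), the edges of $H$ to which the caps attach meet
pairwise. So if there are caps, some $b\in H$ is adjacent to all of them,
and we put $X=X_0\cup\{b\}$. If there are none, we put $X=X_0$. Then
$|X|\leq 3$ and $S\subseteq N[X]$. By~(ii), a pole that is not in $X$ is
one of the two neighbors of $b$ in $H$. Each $q\in X\sm\partial Z$ is a
vertex of $H$ that is not a pole. Replace it by a maximal stable subset
of $N(q)\cap S$, which has at most three vertices, and then add the poles
not in $X$. The resulting subset of $\partial Z$ dominates $\partial Z$
and has at most $3\cdot 3+2=11$ vertices.
\end{proof}

The next lemma is what allows us to pass from one hole to the next.

\begin{lemma}\label{return}
Let $Z$ be a side such that $S=N(Z)$ is nonempty. Then one of the
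following holds:
\begin{enumerate}[(i)]
\item $S\subseteq N[s]$ for some $s\in S$.
\item There is a path $R$ of length at least two, with both ends in $S$,
  such that $R^*$ is anticomplete to $Z$ and $S\subseteq N[R]$.
  Moreover, every vertex of $R^*$ that has four pairwise nonadjacent
  neighbors in $S$ is a pole of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ is a star side whose pole is in $S$, then (i) holds. Otherwise
there is a path $A$ anticomplete to $Z$ with $S\subseteq N(A)$: the pole
in the case of a star side, and the path from Lemma~\ref{border}~(i) in
the case of a hole side. Replace $A$ by a minimal subpath
$a_1\ldots a_k$ with this property. By minimality, some $a_0\in S$ has
$a_1$ as its only neighbor in $A$.

Let $j\geq 0$ be least such that $S\subseteq N[\{a_0,\ldots,a_j\}]$. If
$j=0$ then (i) holds. If $j\geq 1$, choose
$t\in S\sm N[\{a_0,\ldots,a_{j-1}\}]$. Then $t$ is adjacent to $a_j$, and
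$R=a_0a_1\ldots a_jt$ is a path with $S\subseteq N[R]$. The remaining
assertions of (ii) follow from $R^*\subseteq A$.
\end{proof}

\section{Graphs with no far crossing}\label{crossing}

Let $J$ be a graph on $\{0,1,\ldots,m\}$. A {\em far crossing} of $J$ is
a pair of edges $ac$ and $bd$ such that $b-a$, $c-b$ and $d-c$ are all at
least~4.

\begin{lemma}\label{far}
If $J$ has no far crossing, then $J$ has a tree decomposition whose bags
have size at most 85.
\end{lemma}

\begin{proof}
We first find balanced separators.

\medskip

\noindent{\bf Claim:} {\em For every nonempty $W\subseteq V(J)$ there is
a set $T$ of at most 28 vertices such that each component of $J\sm T$
contains at most $|W|/2$ vertices of $W$.}
\\
\noindent{\em Proof of Claim:}
Call an interval $I=[i,j]$ {\em spanned} if $ij$ is an edge of $J$ or
$I=[0,m]$. For a spanned interval let $T(I)$ be the set of vertices that
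differ from $i$ or from $j$ by at most 3, so $|T(I)|\leq 14$. No edge of
$J\sm T(I)$ has exactly one end in $I$, as it would form a far crossing
with $ij$.

Call a set {\em heavy} if it contains more than $|W|/2$ vertices of $W$.
Let $I=[i,j]$ be a minimal heavy spanned interval, and let $\mu$ be least
such that $[i,\mu]$ is heavy. If some spanned interval properly contained
in $I$ contains $\mu$, let $I'$ be a maximal one and put
$T=T(I)\cup T(I')$. Otherwise put $I'=\{\mu\}$ and $T=T(I)\cup\{\mu\}$.

Divide $V(J)\sm T$ into four parts: the vertices outside $I$, those in
$I'$, those of $I$ to the left of $I'$, and those of $I$ to the right of
$I'$. By the choice of $I$ and $\mu$, no part is heavy. By the first
paragraph, an edge between two different parts would have to join the
last two. Its ends would then bound a spanned interval that properly
contains $I'$, and that is properly contained in $I$ because $i,j\in T$.
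This contradicts the choice of $I'$, and the claim follows.

\medskip

The rest is the usual argument of Robertson and Seymour~\cite{rs}. We
show by induction on $|C|$ that if $C\subseteq V(J)$ is nonempty and
connected and $|N(C)|\leq 56$, then $J[N[C]]$ has a tree decomposition
with bags of size at most 85, one of which contains $N(C)$. Pick
$v\in C$, let $W=N(C)\cup\{v\}$, and take $T$ from the claim. The set
$B=W\cup(T\cap C)$ has size at most $57+28=85$. Let $C'$ be a component
of $C\sm B$. Then $|C'|<|C|$ and $N(C')\subseteq B$. Every vertex of
$N(C')\sm T$ lies in $W$ and in the component of $J\sm T$ containing
$C'$, so $|N(C')|\leq 28+28$. Hence induction applies to each $C'$, and
we glue the resulting decompositions to the single bag $B$. Applying this
to the components of $J$ proves the lemma.
\end{proof}

\section{(Theta, prism)-free graphs}\label{proof}

The following lemma says that every side consists of a simple block and
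of smaller sides.

\begin{lemma}\label{block}
Let $Z$ be a side of a connected (theta, prism)-free graph $G$. Then
there are a nonempty set $Y\subseteq Z$ and a 98-dominated tree
decomposition of $G[Y\cup\partial Z]$ such that the following hold:
\begin{enumerate}[(i)]
\item Every bag contains $\partial Z$.
\item Every component $D$ of $Z\sm Y$ is a side, for a choice of vertex
  or hole such that some bag contains $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=N(Z)$, which is nonempty because $G$ is connected and
$Z\neq V(G)$. The set $\partial Z$ is 11-dominated. This is
Lemma~\ref{border}~(iii) for a hole side, and it is clear for a star
side. We consider the two outcomes of Lemma~\ref{return}.

\medskip

\noindent{\bf Case 1:} $S\subseteq N[s]$ for some $s\in S$.

\noindent
Let $Y=N(s)\cap Z$, and take the single bag $Y\cup\partial Z$, which is
12-dominated. Each component $D$ of $Z\sm Y$ satisfies
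$N(D)\subseteq Y\cup S\subseteq N[s]$. So it is a star side with pole
$s$, and its border is in the bag.

\medskip

\noindent{\bf Case 2:} There is a path $R$ as in
Lemma~\ref{return}~(ii).

\noindent
Let $s$ and $t$ be the ends of $R$, and let $P=p_0\ldots p_m$ be a
shortest path from $p_0=s$ to $p_m=t$ in $G[Z\cup\{s,t\}]$. Then
$m\geq 2$, and $H=P\cup R$ is a hole. From now on singles, caps and
clones are taken with respect to this hole. Put $Y=Z\cap N[P]$ and
$Y'=Y\sm P$. Note that $Y$ contains $P^*$, so it is nonempty.

Let $\mathcal D$ be the set of components of $Z\sm Y$. Each
$D\in\mathcal D$ is anticomplete to $H$, and
$N(D)\subseteq Y'\cup S\subseteq N[H]$. So $D$ is a hole side with
hole~$H$.

Let $y\in Y'$. Its neighbors in $H$ are in $P$, and since $P$ is shortest
they lie among three consecutive vertices of $P$. So $y$ is a single, a
cap or a clone. Choose $\varphi(y)\in\{0,\ldots,m\}$ so that
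$p_{\varphi(y)}$ is a neighbor of $y$, and is the centre of $y$ if $y$ is
a clone. Every neighbor $p_i$ of $y$ then satisfies
$|i-\varphi(y)|\leq 1$.

Define a graph $J$ on $\{0,\ldots,m\}$ as follows. Consecutive integers
are adjacent. For $y,y'\in Y'$ with $\varphi(y)\neq\varphi(y')$, we also
make $\varphi(y)$ and $\varphi(y')$ adjacent if $yy'\in E(G)$, or if
$y,y'\in N(D)$ for some $D\in\mathcal D$.

\medskip

\noindent{\bf Claim:} {\em $J$ has no far crossing.}
\\
\noindent{\em Proof of Claim:}
Call $y,y'\in Y'$ {\em far} if $|\varphi(y)-\varphi(y')|\geq 4$. In this
case $N_H(y)$ and $N_H(y')$ are anticomplete. Also $y$ and $y'$ are
nonadjacent, for otherwise the walk
$p_{\varphi(y)}\,y\,y'\,p_{\varphi(y')}$ would shorten $P$. So, given
pairwise far vertices, we may substitute all the clones among them for
their centres at once, and $H$ remains a hole. Define the {\em foot} of a
single to be its neighbor in $H$, and the foot of a clone to be the clone
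itself.

Let $y,y'\in N(D)$ be far, where $D\in\mathcal D$. They are not both
caps, by Lemma~\ref{links}~(ii). If neither is a cap, make the
substitution for these two vertices. Their feet are nonadjacent vertices
of the resulting hole, and this hole forms a theta with a path from $y$
to $y'$ through $D$. So exactly one of $y,y'$ is a cap. It follows that
$N(D)$ does not contain three pairwise far vertices.

Suppose now that $J$ has a far crossing. Then there are pairwise far
vertices $y_1,y_2,y_3,y_4$, in increasing order of $\varphi$, and
$D,D'\in\mathcal D$ with $y_1,y_3\in N(D)$ and $y_2,y_4\in N(D')$. By the
previous paragraph $y_2,y_4\notin N(D)$ and $y_1,y_3\notin N(D')$, so in
particular $D\neq D'$. Let $Q$ be a path from $y_1$ to $y_3$ with
interior in $D$, and $Q'$ a path from $y_2$ to $y_4$ with interior in
$D'$. These paths are anticomplete, and each has exactly one end that is
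a cap.

Let $H'$ be the hole obtained by the substitution for $y_1,\ldots,y_4$.
Let $v\in Q$ and $v'\in Q'$ be the ends that are caps, and let $u$ and
$u'$ be the feet of the other ends of $Q$ and $Q'$. The ends of $Q$
alternate with those of $Q'$. So in a suitable direction $H'$ passes in
order through $u$, $u'$, the two neighbors $v_1,v_2$ of $v$, and the two
neighbors $v'_1,v'_2$ of $v'$. Let $L$ be the path of $H'$ from $v'_2$ to
$v_1$ that contains $u$ and $u'$. It avoids $v_2$ and $v'_1$. Hence
$L\cup Q\cup Q'$ is a theta with ends $u$ and $u'$. Its first path runs
along $L$ from $u$ to $u'$. The second runs from $u$ through $Q$ to
$v_1$, and along $L$ to $u'$. The third runs along $L$ from $u$ to
$v'_2$, and through $Q'$ to $u'$. This contradiction proves the claim.

\medskip

By Lemma~\ref{far}, $J$ has a tree decomposition with bags $\beta(\tau)$
of size at most~85. On the same tree, define
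\[
  B(\tau)=\partial Z\cup\{p_1,p_{m-1}\}\cup
  \{y\in Y':\varphi(y)\in\beta(\tau)\}\cup
  \bigcup_{i\in\beta(\tau)}N_P[p_i].
\]
We check that this is a tree decomposition of $G[Y\cup\partial Z]$. The
vertices of $\partial Z\cup\{p_1,p_{m-1}\}$ are in every bag. A vertex
$y\in Y'$ occurs on the subtree of $\varphi(y)$. Any other vertex is some
$p_i$, and it occurs on the union of the subtrees of $i-1$, $i$ and
$i+1$. This union is connected because consecutive integers are adjacent
in $J$. Edges inside $Y'$ are covered by the definition of $J$. An edge
$yp_i$ with $y\in Y'$ is covered since $|i-\varphi(y)|\leq 1$, and the
edges of $P$ are clearly covered.

The bag $B(\tau)$ is dominated by at most 11 vertices of $\partial Z$,
together with $p_1$, $p_{m-1}$ and the vertices $p_i$ for
$i\in\beta(\tau)$. These are at most $11+2+85=98$ vertices, and they all
belong to $B(\tau)$.

It remains to place $\partial D$ in a bag, for $D\in\mathcal D$. The set
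$\varphi(N(D)\cap Y')$ is a clique of $J$, so it lies in some
$\beta(\tau)$. Then $N(D)\subseteq B(\tau)$. Let $q$ be a pole of~$D$. If
$q\in\{s,t\}$, then $q\in S\subseteq B(\tau)$. If $q\in R^*$, then $q$
has no neighbor in $Z$, so its neighbors in $N(D)$ are in $S$. By
Lemma~\ref{return}~(ii), $q$ is a pole of $Z$, and again $q\in B(\tau)$.
Finally let $q=p_i\in P^*$. By Lemma~\ref{border}~(ii), $q$ has a
neighbor $y\in N(D)$ that is a single or a cap. If $y\in Y'$, then
$|i-\varphi(y)|\leq 1$ and $\varphi(y)\in\beta(\tau)$. If $y\in S$, then
$y$ also has a neighbor in $R$, so it is a cap and $i\in\{1,m-1\}$. In
both cases $q\in B(\tau)$. Hence $\partial D\subseteq B(\tau)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Every (theta, prism)-free graph has a 98-dominated tree decomposition.
\end{theorem}

\begin{proof}
We may assume that the graph $G$ is nonempty and connected. Call a side
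$Z$ {\em good} if $G[Z\cup\partial Z]$ has a 98-dominated tree
decomposition with a bag containing $\partial Z$.

Suppose that some side is not good, and choose one with $|Z|$ minimum.
Take $Y$ and the decomposition of $G[Y\cup\partial Z]$ from
Lemma~\ref{block}. Since $Y\neq\emptyset$, every component $D$ of
$Z\sm Y$ is a smaller side, and so is good. The set $D\cup\partial D$
meets $Y\cup\partial Z$ exactly in $\partial D$, and $\partial D$
contains $N(D)$. So we may glue the decomposition of each
$G[D\cup\partial D]$ along $\partial D$. This shows that $Z$ is good, a
contradiction. Hence all sides are good.

Now pick any vertex $x$. Every component of $G\sm N[x]$ is a star side
with pole $x$, and its border is contained in $N[x]$. Gluing the
decompositions of these sides to the bag $N[x]$ gives the required
decomposition of~$G$.
\end{proof}

\begin{corollary}\label{ehf}
Every even-hole-free graph has a 98-dominated, and hence a
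$(98,1)$-centred, tree decomposition.
\end{corollary}

\begin{proof}
Every theta and every prism contains an even hole, so
Theorem~\ref{main} applies.
\end{proof}

Theorem~\ref{main} also gives one proof, with explicit bounds, of several
results that were obtained separately. Statement~(i) below contains the
separator theorems of~\cite{xv} and~\cite{ii}. Bounds depending only on
$\Delta$ in~(ii) are in~\cite{acv} for even-hole-free graphs and
in~\cite{korhonen} in general, and a bound depending only on $t$ in~(iii)
is in~\cite{iii}.

\begin{corollary}
Let $G$ be a (theta, prism)-free graph. Then the following hold:
\begin{enumerate}[(i)]
\item For every choice of weights, $G$ has a 98-dominated balanced
  separator.
\item If $G$ has maximum degree $\Delta$, then its treewidth is less than
  $98(\Delta+1)$.
\item If $G$ is $K_{1,t}$-free, where $t\geq 2$, then $G$ has a tree
  decomposition whose bags have stability number at most $98(t-1)$.
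\end{enumerate}
\end{corollary}

\begin{proof}
Take the decomposition from Theorem~\ref{main}. In any tree decomposition
some bag is a balanced separator~\cite{rs}, which gives~(i). Each bag is
covered by at most 98 sets $N[v]$. Such a set has at most $\Delta+1$
vertices in~(ii), and stability number at most $t-1$ in~(iii).
\end{proof}

\end{document}
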